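\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\renewcommand{\L}{\mathrm{L}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ot}{\otimes}
\newcommand{\otvn}{\mathbin{\overline{\otimes}}}
\newcommand{\ul}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\epsi}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
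\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Markov dilations of semigroups on von Neumann algebras and the hyperfinite dilation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a weak* continuous semigroup of factorizable Markov maps, on any von Neumann algebra with a normal semifinite faithful weight, has a stationary Markov dilation whose past and future are free over the present. This adds the Markov property to a dilation theorem of Arhancet and removes its finiteness assumption. Factorizability is only needed infinitesimally, and it is automatic for selfadjoint semigroups. On a matrix algebra with its trace, we describe the generators of all dilatable semigroups by a L\'evy--Khintchine formula, which also decides when a hyperfinite Markov dilation exists. Finally, we answer a question of Arhancet in the negative: there is a semigroup of Schur multipliers, each factorizing through a finite-dimensional algebra, which has no dilation on a hyperfinite algebra.
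\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{\textit{Mathematics subject classification:} 47A20, 47D07, 46L53, 46L54.\\
\textit{Key words and phrases:} Markov dilations, factorizable maps, amalgamated free products, hyperfinite algebras.}}

\section{Introduction}

A measure preserving Markov semigroup is the transition semigroup of a stationary Markov process. The shift on paths dilates the semigroup to a group of automorphisms, and the Markov property gives access to martingale methods. K\"ummerer \cite{Kum} carried these notions over to von Neumann algebras, where their existence is a real problem. We recall the definitions of \cite{Kum,AnD,HaM}, with weights in place of states. A \emph{weighted algebra} is a von Neumann algebra together with a normal semifinite faithful weight.

\begin{defi}
A Markov map between weighted algebras $(M,\phi)$ and $(N,\psi)$ is a normal unital completely positive map $T\colon M\to N$ with $\psi\circ T=\phi$ and $T\sigma_t^\phi=\sigma_t^\psi T$ for all $t\in\R$. If $T$ is also a $*$-homomorphism, we call it a Markov embedding. A Markov map on $M$ is factorizable if it equals $J_0^*J_1$ for two Markov embeddings $J_0,J_1$ of $M$ into the same weighted algebra.
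\end{defi}

Here $J_0^*$ is the weight preserving conditional expectation onto $J_0(M)\simeq M$. A Markov map $T$ induces a contraction $\widehat T$ between the GNS spaces, and $T\colon M\to M$ is called \emph{selfadjoint} if $\widehat T$ is.

\begin{defi}
A dilation of a weak* continuous semigroup $(T_t)_{t\geq0}$ of Markov maps on $(M,\phi)$ consists of a Markov embedding $J\colon M\to(N,\psi)$ and a weak* continuous group $(U_t)_{t\in\R}$ of $\psi$-preserving $*$-automorphisms of $N$ such that
\[
T_t=J^*U_tJ,\qquad t\geq0.
\]
Put $\pi_t=U_tJ$, and let $N_-$ and $N_+$ be generated by the algebras $\pi_t(M)$ with $t\leq0$ and $t\geq0$ respectively. The dilation is Markov if the $\psi$-preserving conditional expectation onto $N_-$ maps $N_+$ into $J(M)$. It is a free Markov dilation if $N_-$ and $N_+$ are free with amalgamation over $J(M)$.
\end{defi}

Freeness implies the Markov property. The latter concerns the whole algebra $N_+$. It contains the condition used in noncommutative harmonic analysis, namely that the expectation of $\pi_t(x)$ onto $N_-$ is $\pi_0(T_tx)$ for $t\geq0$.

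In discrete time and for states, the situation is understood. Haagerup and Musat \cite[Theorem 4.4]{HaM} proved that factorizability, the existence of a dilation and the existence of a Markov dilation are equivalent. They also gave a semigroup on $\M_4$ whose operators are not factorizable for small $t>0$ \cite[Theorem 3.4]{HaM}. In continuous time, Arhancet \cite[Theorem 1.4]{Arh1} proved that a semigroup of factorizable maps has a dilation when $\phi$ is a state. His theorem does not provide the Markov property.

Markov dilations, in one of the two senses above, have been obtained for particular classes. K\"ummerer and Maassen \cite{KuM} treated semigroups of averages of automorphisms of $\M_n$. Junge, Ricard and Shlyakhtenko \cite{JRS} and Dabrowski \cite{Dab} treated selfadjoint semigroups for a tracial state, and \cite{Dab} also covers certain perturbations of these by derivations. See \cite{Arh2} for measurable Schur multipliers and \cite{Cas} for free Araki--Woods factors. Our main result settles the general case.

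\begin{thm}\label{main}
Let $(T_t)_{t\geq0}$ be a weak* continuous semigroup of Markov maps on a weighted algebra $(M,\phi)$, and let $-A$ be the generator of $(\widehat T_t)_{t\geq0}$. The following are equivalent.
\begin{enumerate}
\item The semigroup has a free Markov dilation.
\item The semigroup has a dilation.
\item Every $T_t$ is factorizable.
\item There are factorizable Markov maps $S_k$ and numbers $\lambda_k>0$ such that $\lambda_k(\xi-\widehat S_k\xi)\to A\xi$ for all $\xi$ in a core of $A$.
\end{enumerate}
These conditions hold whenever every $T_t$ is selfadjoint.
\end{thm}

One cannot simply pass to the limit in discrete-time Markov dilations. The Markov property involves products of $M$-valued moments, and these moments converge only weakly. Instead we take one limit for each order of moments. This works because the moments of highest order enter the free Chapman--Kolmogorov equation linearly.

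For matrices we solve condition 4 explicitly. We write $\tr$ for the normalized trace of $\M_n$, we write $x$ for $x\ot1$, and we put $\{x,y\}=xy+yx$.

\begin{thm}\label{LK}
A semigroup $T_t=\e^{tL}$ of Markov maps on $(\M_n,\tr)$ has a dilation if and only if
\begin{equation}\label{eq-LK}
L(x)=\i[a_0,x]+\sum_{j=1}^d\Big(a_jxa_j-\frac12\{a_j^2,x\}\Big)+(\Id\ot\tau)\Big(z^*xz-\frac12\{z^*z,x\}\Big),
\end{equation}
where $a_0,\dots,a_d\in\M_n$ are selfadjoint, $\tau$ is a normal semifinite faithful trace on a von Neumann algebra $Q$, and $z\in\M_n\ot Q$ is a square integrable element such that $u=1+z$ is unitary. The semigroup has a Markov dilation on a hyperfinite algebra if and only if $Q$ can be chosen hyperfinite.
\end{thm}

The triple $(Q,\tau,u)$ plays the role of a L\'evy measure. Commutative algebras $Q$ give the semigroups of \cite{KuM}.

Arhancet asked in \cite[Remark 3.10]{Arh1} whether his theorem holds within the class of hyperfinite algebras: if every $T_t$ factorizes through a hyperfinite algebra, is there a dilation on a hyperfinite algebra? He noted that the answer is positive for selfadjoint Schur multipliers. In general it is negative.

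\begin{thm}\label{counter}
There are an integer $n$ and a continuous semigroup $(T_t)_{t\geq0}$ of Markov Schur multipliers on $(\M_n,\tr)$ such that every $T_t$ factorizes through a finite-dimensional algebra, while the semigroup has no dilation, Markov or not, on a hyperfinite von Neumann algebra.
\end{thm}

Section \ref{prelim} collects the tools on weights and free products. Theorems \ref{main}, \ref{LK} and \ref{counter} are proved in Sections \ref{sec-main}, \ref{sec-matrix} and \ref{sec-counter} respectively. Section \ref{sec-calculus} records a consequence for functional calculus.

\section{Preliminaries}\label{prelim}

\paragraph{Weights} We follow \cite{Tak}. Let $\Lambda\colon\n_\phi\to H_\phi$ be the GNS map of a weighted algebra $(M,\phi)$. The Tomita algebra $\T_\phi$ consists of the entire analytic elements $x$ with $\sigma_z(x)\in\n_\phi\cap\n_\phi^*$ for all $z\in\C$. It is a weak* dense $*$-subalgebra, and $\Lambda(\T_\phi)$ is dense in $H_\phi$. For $x\in\T_\phi$ the map $z\mapsto\Lambda(\sigma_z(x))$ is entire, and
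\begin{equation}\label{KMS}
\phi(xy)=\phi\big(y\sigma_{-\i}(x)\big)\quad(y\in\n_\phi\cap\n_\phi^*),\qquad
\norm{\Lambda(yx)}\leq\norm{\sigma_{\i/2}(x)}\,\norm{\Lambda(y)}\quad(y\in\n_\phi).
\end{equation}
We use the theorem of Pedersen and Takesaki \cite[Proposition 5.9]{PeT}: a normal semifinite $\sigma^\phi$-invariant weight equals $\phi$ as soon as it agrees with $\phi$ on a weak* dense $\sigma^\phi$-invariant $*$-subalgebra of $\mathfrak m_\phi=\operatorname{span}\n_\phi^*\n_\phi$.

\paragraph{Markov maps} A Markov map $T$ preserves Tomita algebras, and $\widehat T\Lambda(x)=\Lambda(Tx)$. There is a Markov map $T^*$ in the opposite direction which induces the adjoint of $\widehat T$, see \cite{Pet}. For an embedding, it is the conditional expectation given by Takesaki's theorem. If $(T_t)$ is weak* continuous, then $(\widehat T_t)$ is weakly, hence strongly, continuous.

\begin{lemma}\label{weak}
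Let $S_k$ and $S$ be Markov maps on $M$. If $\widehat S_k\to\widehat S$ weakly along an ultrafilter, then $S_k(y)\to S(y)$ weak* along this ultrafilter for every $y\in M$.
\end{lemma}

\begin{proof}
Let first $y\in\n_\phi$. By \eqref{KMS}, $S_k(y)\Lambda(x)\to S(y)\Lambda(x)$ weakly for $x\in\T_\phi$, which gives the claim. For general $y$, take a contraction $e\in\T_\phi$ and a normal state $\rho$. Then $ye\in\n_\phi$ and
\[
|\rho S_k(y-ye)|^2\leq\norm y^2\rho S_k(|1-e|^2)\longrightarrow\norm y^2\rho S(|1-e|^2),
\]
because $|1-e|^2\in1+\n_\phi$. The same bound holds for $S$. Now let $e\to1$ strongly.
\end{proof}

\paragraph{Reconstruction from moments} Let $\A$ be a $*$-algebra with a group $(\sigma_z)_{z\in\C}$ of algebra automorphisms such that $\sigma_z(a)^*=\sigma_{\bar z}(a^*)$. Let $\omega$ be a linear functional on $\A^2=\operatorname{span}\{ab:a,b\in\A\}$. We consider three conditions.
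\begin{enumerate}
\item[(a)] We have $\omega(a^*a)\geq0$ and $\omega(b^*a^*ab)\leq C_a\,\omega(b^*b)$. Thus $\langle a,b\rangle=\omega(a^*b)$ defines a Hilbert space $H$, and left multiplication defines a representation $\lambda$ of $\A$ on $H$.
\item[(b)] We have $\omega\circ\sigma_z=\omega$ and $\omega(ab)=\omega(b\sigma_{-\i}(a))$, and $z\mapsto\omega(a\sigma_z(b))$ is entire.
\item[(c)] For a nonempty family of weighted algebras $(M_j,\phi_j)$, there are $*$-homomorphisms $\iota_j\colon\T_{\phi_j}\to\A$ commuting with $\sigma_z$, such that $\omega(\iota_j(x)\iota_j(y))=\phi_j(xy)$ and $\lambda\circ\iota_j$ extends to a normal unital representation $\pi_j$ of $M_j$ on $H$.
\end{enumerate}

\begin{lemma}\label{reconstruct}
Under these conditions, $N=\lambda(\A)''$ has a normal semifinite faithful weight $\psi$ with $\psi\circ\lambda=\omega$ on $\A^2$ and $\sigma_t^\psi\lambda=\lambda\sigma_t$, and each $\pi_j$ is a Markov embedding.

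Moreover, let $(\tilde N,\tilde\psi)$ be a weighted algebra and let $\tilde\lambda\colon\A\to\T_{\tilde\psi}$ be a $*$-homomorphism with weak* dense range, commuting with $\sigma_z$, such that $\tilde\psi\circ\tilde\lambda=\omega$ on $\A^2$. Then $\lambda(a)\mapsto\tilde\lambda(a)$ extends to a weight preserving isomorphism.
\end{lemma}

\begin{proof}
By (b) and the Cauchy--Schwarz inequality, the null space of the inner product is invariant under $*$ and $\sigma_z$. By (c), $\A^2$ is dense in $H$. The quotient of $\A$ is therefore a Tomita algebra in the sense of \cite[Definition VI.2.1]{Tak}. By \cite[Theorems VI.2.2 and VII.2.5]{Tak}, its associated weight $\psi$ has the stated properties. By density, $\pi_j$ maps into $N$ and intertwines the modular groups. The weight $\psi\circ\pi_j$ is normal, semifinite and invariant, and it agrees with $\phi_j$ on $\T_{\phi_j}^2$. Hence it equals $\phi_j$.

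For the second assertion, the closure of $\Lambda(\tilde\lambda(\A))$ is invariant under $\tilde N$. It is also invariant under the right multiplications by $\tilde\lambda(\A)$, which generate the commutant. Its projection is thus central, and it equals $1$ by density of $\tilde\lambda(\A)$. We obtain a unitary $H\to H_{\tilde\psi}$ which implements the isomorphism. The weights agree by the Pedersen--Takesaki theorem.
\end{proof}

\paragraph{Amalgamated free products} The next lemma is well known for $\sigma$-finite algebras \cite{Ued}.

\begin{lemma}\label{amalgam}
Given Markov embeddings of $(M,\phi)$ into $(N_1,\psi_1)$ and $(N_2,\psi_2)$, there is a weighted algebra $N_1*_MN_2$ generated by Markov embedded copies of $N_1$ and $N_2$ which agree on $M$ and are free over $M$. It is unique up to isomorphism.
\end{lemma}

\begin{proof}
Let $(N,E)$ be the reduced amalgamated free product with respect to the weight preserving expectations $E_j\colon N_j\to M$, acting on the GNS space of $\phi\circ E$, see \cite{VDN}. There are normal conditional expectations $F_j\colon N\to N_j$ with $E=E_jF_j$. Let $\A$ be the nonunital free product of $\T_{\psi_1}$ and $\T_{\psi_2}$, and put $\omega=\phi\circ E$. By Kaplansky's theorem, $H$ is the whole GNS space, and (a) and (c) hold. Freeness determines $E$ from $E_1$ and $E_2$, so $\omega\circ\sigma_t=\omega$ for real $t$. The required functions of $z$ are entire, since $\sigma_z(x)$ and $\Lambda(\sigma_z(x))$ are entire for each letter $x$. Finally, for $x\in\T_{\psi_j}$ and $w\in\A$,
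\[
\omega(xw)=\psi_j(xF_j(w))=\psi_j(F_j(w)\sigma_{-\i}(x))=\omega(w\sigma_{-\i}(x)).
\]
This proves (b), and Lemma \ref{reconstruct} gives a weight $\psi$. Since $\psi(xw)=\phi(xE(w))$ for $x\in\T_\phi$ and $w\in\A$, the $\psi$-preserving expectation onto $M$ is $E$. Uniqueness also follows from Lemma \ref{reconstruct}.
\end{proof}

We use two standard rules. First, Markov embedded subalgebras of $N_1$ and $N_2$ containing $M$ generate their own amalgamated free product. Second, $(N_1*_MN_2)*_{M'}N_3=N_1*_M(N_2*_{M'}N_3)$, as both sides equal $(N_1*_MN_2)*_{N_2}(N_2*_{M'}N_3)$.

\paragraph{Hyperfinite algebras} We use ``hyperfinite'' and ``injective'' interchangeably \cite{Con}. This class is stable under tensor products, direct sums, corners, ranges of conditional expectations and closures of increasing unions.

\section{Markov dilations of semigroups on von Neumann algebras}\label{sec-main}

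Fix a weighted algebra $(M,\phi)$ and write $\T=\T_\phi$. For a set $I$, let $\A_I$ be the nonunital free product of copies of $\T$ indexed by $I$. A family $(\pi_i)_{i\in I}$ of Markov embeddings of $M$ into $(N,\psi)$ defines a functional on $\A_I^2$, which we call its \emph{law}.

A \emph{coupling} $\mu$ is a weighted algebra $(N_\mu,\psi)$ generated by two Markov embeddings $\pi_0,\pi_1$ of $M$. We put $T_\mu=\pi_0^*\pi_1$. The \emph{moments of order} $\ell\geq1$ are
\[
m_\ell^\mu(y_1,x_1,\dots,y_\ell,x_\ell)=\psi\big(\pi_0(y_1)\pi_1(x_1)\cdots\pi_0(y_\ell)\pi_1(x_\ell)\big),\qquad x_i,y_i\in\T.
\]
By \eqref{KMS} the moments determine the law. By Lemma \ref{reconstruct} they determine $\mu$ up to isomorphism. We write $\mu\equiv_\ell\mu'$ if the moments of order at most $\ell$ agree. Thus $\mu\equiv_1\mu'$ means $T_\mu=T_{\mu'}$.

Given couplings $\mu$ and $\nu$, amalgamate $N_\mu$ and $N_\nu$ along the second copy of $M$ in $N_\mu$ and the first copy in $N_\nu$. We obtain three embeddings $\pi_0,\pi_1,\pi_2$. The coupling generated by $\pi_0$ and $\pi_2$ is denoted by $\mu*\nu$. This product is associative by the two rules above, and $T_{\mu*\nu}=T_\mu T_\nu$.

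\begin{lemma}\label{compact}
Let $(\mu_k)$ be a sequence of couplings and let $T$ be a Markov map. Suppose that $\widehat T_{\mu_k}\to\widehat T$ weakly along an ultrafilter $\ul$. Then there is a coupling $\mu=\lim_\ul\mu_k$ with $T_\mu=T$ and $m_\ell^\mu=\lim_\ul m_\ell^{\mu_k}$ pointwise for all $\ell$.
\end{lemma}

\begin{proof}
Denote the embeddings of $\mu_k$ by $\pi_i^k$ and its law by $\omega_k$. On a word with letters $x_1,\dots,x_m$, where $m\geq2$, the functional $\omega_k$ is bounded by $\norm{\Lambda(x_1^*)}\norm{x_2}\cdots\norm{x_{m-1}}\norm{\Lambda(x_m)}$. So $\omega=\lim_\ul\omega_k$ exists on $\A_{\{0,1\}}^2$. It satisfies (a) and (b), with Montel's theorem giving analyticity.

We check (c). The space $H$ is the subspace of the ultraproduct of the GNS spaces generated by the vectors $\xi_w$ associated with words $w$. The algebra $M$ acts on this ultraproduct by $\pi_i(y)=(\pi_i^k(y))_\ul$. Suppose that the first letter of $w$ is an element $x$ of the $j$-th copy of $\T$, and put $S_k=(\pi_j^k)^*\pi_i^k$. By \eqref{KMS} and Lemma \ref{weak},
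\[
\norm{\pi_i(y)\xi_w}^2\leq C_w\lim_\ul\phi\big(x^*S_k(y^*y)x\big)=C_w\,\phi\big(x^*S(y^*y)x\big),
\]
where $S$ is one of the normal maps $\Id$, $T$, $T^*$. Hence $y\mapsto\pi_i(y)\xi_w$ is strongly continuous on bounded sets. By Kaplansky's theorem, $H$ is invariant under $\pi_i(M)$, and the representation on $H$ is normal and unital. Lemma \ref{reconstruct} gives $\mu$, and the moments of order one give $T_\mu=T$.
\end{proof}

The product of couplings has no reason to be continuous for these limits. The following lemma is the substitute for continuity.

\begin{lemma}\label{triangular}
Let $\ell\geq2$, $\mu\equiv_{\ell-1}\mu'$ and $\nu\equiv_{\ell-1}\nu'$. Then
\begin{align*}
\big(m_\ell^{\mu*\nu}-m_\ell^{\mu'*\nu'}\big)(y_1,x_1,\dots,y_\ell,x_\ell)
={}&\big(m_\ell^\mu-m_\ell^{\mu'}\big)(y_1,T_\nu x_1,\dots,y_\ell,T_\nu x_\ell)\\
&+\big(m_\ell^\nu-m_\ell^{\nu'}\big)(T_\mu^*y_1,x_1,\dots,T_\mu^*y_\ell,x_\ell).
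\end{align*}
In particular, for every $\ell\geq1$ the relation $\equiv_\ell$ is compatible with $*$.
\end{lemma}

\begin{proof}
Identify $M$ with $\pi_1(M)$, and put $E=\pi_1^*$, $a_i=\pi_0(y_i)$ and $b_i=\pi_2(x_i)$. Then $E(a_i)=T_\mu^*y_i$ and $E(b_i)=T_\nu x_i$. An $M$-valued moment $E(a_{i_1}c_1a_{i_2}\cdots c_{j-1}a_{i_j})$, with $c_r\in M$, is determined by $m_j^\mu$. This follows by pairing with $\T$ if all $c_r\in\T$, and by separate weak* continuity in general. In the same way, the $M$-valued moments containing $j$ of the $b_i$ are determined by $m_j^\nu$.

We use Speicher's $M$-valued free cumulants \cite{Spe}. A moment is the sum, over noncrossing partitions, of the corresponding nested cumulants, and mixed cumulants of free subalgebras vanish. In particular, a cumulant of length $j$ is the moment of length $j$ plus an expression in shorter moments.

Expand $E(a_1b_1\cdots a_\ell b_\ell)$ in this way. Exactly two partitions without mixed blocks have a block of size $\ell$. In the first, the $a_i$ form one block and the $b_i$ are singletons. In the second, the roles are exchanged. Hence
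\[
E(a_1b_1\cdots a_\ell b_\ell)=E\big(a_1E(b_1)\cdots a_\ell E(b_\ell)\big)+E\big(E(a_1)b_1\cdots E(a_\ell)b_\ell\big)+R,
\]
where $R$ depends only on the moments of $\mu$ and $\nu$ of order less than $\ell$. Subtract the same identity for $\mu'$ and $\nu'$. The term $R$ cancels, the other terms lie in $\mathfrak m_\phi$, and we apply $\phi$. The last assertion follows by induction from $T_{\mu*\nu}=T_\mu T_\nu$.
\end{proof}

Let $D=\Z[\frac12]$ and $D_+=D\cap(0,\infty)$.

\begin{prop}\label{lift}
Let $(T_t)_{t\in D_+}$ be a semigroup of factorizable Markov maps. There are couplings $(\nu_t)_{t\in D_+}$ with $T_{\nu_t}=T_t$ and $\nu_s*\nu_t=\nu_{s+t}$.
\end{prop}

\begin{proof}
Call a family $(\mu_t)_{t\in D_+}$ of couplings \emph{$\ell$-consistent} if $T_{\mu_t}=T_t$ and $\mu_s*\mu_t\equiv_\ell\mu_{s+t}$ for all $s,t$. Any choice of factorizations gives a $1$-consistent family. Fix a free ultrafilter $\ul$ on the positive integers.

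Suppose that $(\mu_t)$ is $\ell$-consistent. For $k$ so large that $2^kt$ is an integer, let $\mu_t^k$ be the product of $2^kt$ copies of $\mu_{2^{-k}}$. By Lemma \ref{triangular}, $\mu_t^k\equiv_\ell\mu_t$. By Lemma \ref{compact}, $\mu_t'=\lim_\ul\mu_t^k$ exists, and $\mu_t'\equiv_\ell\mu_t$. Now apply Lemma \ref{triangular} at order $\ell+1$ to the pairs $(\mu_s^k,\mu_t^k)$ and $(\mu_s',\mu_t')$. The arguments on its right-hand side do not depend on $k$, so this side tends to $0$ along $\ul$. Since $\mu_s^k*\mu_t^k=\mu_{s+t}^k$ for large $k$, we get
\[
m_{\ell+1}^{\mu_s'*\mu_t'}=\lim_\ul m_{\ell+1}^{\mu_{s+t}^k}=m_{\ell+1}^{\mu_{s+t}'}.
\]
Thus $(\mu_t')$ is $(\ell+1)$-consistent.

By induction we obtain $\ell$-consistent families $(\mu_t^{(\ell)})$ with $\mu_t^{(\ell+1)}\equiv_\ell\mu_t^{(\ell)}$. Put $\nu_t=\lim_{\ell\to\ul}\mu_t^{(\ell)}$. Then $\nu_t\equiv_\ell\mu_t^{(\ell)}$ for every $\ell$. Hence $\nu_s*\nu_t\equiv_\ell\nu_{s+t}$ for every $\ell$.
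\end{proof}

For selfadjoint semigroups we use operator-valued semicircular noise with bounded covariance. In the tracial case this idea underlies \cite{JRS} and \cite{Dab}.

\begin{lemma}\label{semicircular}
Let $\Phi$ be a selfadjoint Markov map on $M$. There are factorizable Markov maps $S_\epsi$ such that $\epsi^{-2}(1-\widehat S_\epsi)\to1-\widehat\Phi$ in norm as $\epsi\to0$.
\end{lemma}

\begin{proof}
Let $s=s^*$ be an $M$-valued semicircular element with covariance $\Phi$, see \cite{Shl}. The algebra $N$ generated by $M$ and $s$ has a normal conditional expectation $E$ onto $M$, and it acts on the Fock space, which is the GNS space of $\phi\circ E$. For each word $w=x_0sx_1\cdots sx_m$ with $x_i\in M$,
\[
E(sw)=\sum_{w=w_1sw_2}\Phi(E(w_1))E(w_2),\qquad E(ws)=\sum_{w=w_1sw_2}E(w_1)\Phi(E(w_2)).
\]
Let $\A$ be the span of the formal words with all $x_i\in\T$. Let $\sigma_z$ act on the $x_i$ and fix $s$, and put $\omega=\phi\circ E$. Conditions (a) and (c) hold as in Lemma \ref{amalgam}.

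By induction, $E$ maps $\A$, $s\A$, $\A s$ and $s\A s$ into $\T$ and commutes with $\sigma_z$. This gives the invariance in (b), and analyticity is clear. For $w$ in one of these four spaces and $x\in\T$, \eqref{KMS} gives $\omega(xw)=\omega(w\sigma_{-\i}(x))$. Since $\phi(\Phi(x)y)=\phi(x\Phi(y))$ on $\T$, the two recursions give $\omega(sw)=\omega(ws)$ for $w\in\A$. Moving one letter at a time proves (b).

Lemma \ref{reconstruct} provides a weight $\psi$ on $N$ for which the inclusion $J$ of $M$ is a Markov embedding. As before, $J^*=E$. The modular group sends $xsy$ to $\sigma_t(x)s\sigma_t(y)$ for $x,y\in\T$, so $s$ is in the centralizer of $\psi$. Therefore $S_\epsi=J^*\circ\Ad(\e^{\i\epsi s})\circ J$ is factorizable, and $b\colon\Lambda(y)\mapsto\Lambda(sy-ys)$ is bounded on $H_\psi$. We have $\widehat S_\epsi=\widehat J^*\e^{\i\epsi b}\widehat J$. From $E(s)=0$ and $E(sxs)=\Phi(x)$ we get $\widehat J^*b\widehat J=0$ and $\widehat J^*b^2\widehat J=2(1-\widehat\Phi)$. It remains to expand the exponential.
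\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implications $1\Rightarrow2\Rightarrow3$ are immediate. For $3\Rightarrow4$, take $S_k=T_{1/k}$ and $\lambda_k=k$.

$4\Rightarrow3$. Products of factorizable maps are factorizable, by the product of couplings. So are countable convex combinations, by taking direct sums. Hence $\exp(t\lambda_k(S_k-\Id))$ is factorizable. By the Trotter--Kato theorem \cite[Theorem III.4.8]{EnN}, the induced operators on $H_\phi$ converge strongly to $\widehat T_t$. By Lemma \ref{compact}, $T_t$ is factorizable.

$3\Rightarrow1$. Take $(\nu_t)$ from Proposition \ref{lift}. For $F=\{t_0<\dots<t_m\}\subset D$, let
\[
N_F=N_{\nu_{t_1-t_0}}*_M\cdots*_MN_{\nu_{t_m-t_{m-1}}},
\]
and index its $m+1$ embeddings of $M$ by $F$. If we delete a point of $F$, the remaining embeddings generate the algebra of the smaller set. For an interior point, this follows from $\nu_s*\nu_t=\nu_{s+t}$ and the two rules for free products. The laws are therefore compatible and define a functional $\omega$ on $\A_D^2$. It satisfies (a), (b) and (c), since its Hilbert space is the inductive limit of the GNS spaces of the $N_F$.

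Lemma \ref{reconstruct} gives $(N,\psi)$ and Markov embeddings $(\pi_t)_{t\in D}$, and those with $t\in F$ generate a copy of $N_F$. In particular $\pi_s^*\pi_t=T_{t-s}$ for $s\leq t$. Moreover, the algebras generated by $\{\pi_t(M):t\leq0\}$ and $\{\pi_t(M):t\geq0\}$ are free over $\pi_0(M)$. Since $\omega$ is translation invariant, there are $\psi$-preserving automorphisms $(U_t)_{t\in D}$ with $U_t\pi_s=\pi_{s+t}$.

For $x\in\T$ we have
\[
\norm{\Lambda(\pi_{s+t}(x)-\pi_s(x))}^2=2\Re\big\langle\Lambda(x),(1-\widehat T_{|t|})\Lambda(x)\big\rangle\longrightarrow0\qquad(t\to0).
\]
Changing one letter at a time and using \eqref{KMS}, we see that $\widehat U_t\Lambda(w)\to\Lambda(w)$ for every word $w$. So $(\widehat U_t)_{t\in D}$ extends to a strongly continuous unitary group on $\R$. This group normalizes $N$ and implements a weak* continuous group $(U_t)_{t\in\R}$. Lower semicontinuity gives $\psi\circ U_t\leq\psi$ for all $t$, and using $-t$ gives equality. Put $J=\pi_0$. By continuity, $J^*U_tJ=T_t$ for all $t\geq0$, and $N_\pm$ are generated by the dyadic times. This is a free Markov dilation.

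Finally, suppose that every $T_t$ is selfadjoint. Lemma \ref{semicircular} with $\Phi=T_{1/k}$ gives a factorizable $S_k$ and $\lambda_k>0$ such that $\norm{\lambda_k(1-\widehat S_k)-k(1-\widehat T_{1/k})}\leq1/k$. Hence condition 4 holds on the domain of $A$.
\end{proof}

\begin{rk}
If $\phi$ is a state, then so is $\psi$. If $\phi$ is a trace, then so is $\psi$, because its modular group fixes the generators of $N$.
\end{rk}

\section{Dilations of semigroups on matrix algebras}\label{sec-matrix}

Let $T_t=\e^{tL}$ be a semigroup of Markov maps on $(\M_n,\tr)$, and put $\Gamma(x,y)=L(xy)-L(x)y-xL(y)$. If $L$ has the form \eqref{eq-LK}, a direct computation gives
\begin{equation}\label{Gamma}
\Gamma(x,y)=-\sum_{j=1}^d[a_j,x][a_j,y]+(\Id\ot\tau)\big(\delta(x)\delta(y)\big),\qquad\delta(x)=u^*xu-x.
\end{equation}
Conversely, \eqref{Gamma} implies \eqref{eq-LK} for some $a_0$, since $\Gamma$ determines $L$ up to a $*$-derivation.

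In any dilation, the algebras $\pi_t(\M_n)$ lie in the centralizer of $\psi$. Replacing $N$ by the algebra they generate preserves hyperfiniteness and the Markov property. So we assume that $\psi$ is a tracial state. Put $d_h^\pm=\pi_{\pm h}-\pi_0$ for $h>0$. Then $\norm{d_h^\pm(x)}_2^2=O(h)$. We say that the increments are \emph{almost orthogonal} if, for some $c>0$,
\begin{equation}\label{orth}
\norm{d_h^-(x)\pi_0(a)d_h^+(y)}_2^2=O(h^{1+c}),\qquad x,a,y\in\M_n.
\end{equation}
A Markov dilation satisfies this with $c=1$. Indeed, the Markov property bounds the left-hand side by $\norm{d_h^-(x)}_2^2\norm a^2\norm{\pi_0^*(d_h^+(y)d_h^+(y)^*)}$, and
\begin{equation}\label{small}
\pi_0^*\big(d_h^+(x)d_h^+(y)\big)=T_h(xy)-T_h(x)y-xT_h(y)+xy=h\Gamma(x,y)+O(h^2).
\end{equation}

\paragraph{Extraction of the L\'evy measure}

\begin{prop}\label{extract}
If a dilation on $N$ has almost orthogonal increments, then $L$ has the form \eqref{eq-LK} with $Q$ a corner of $\mathrm B(\ell^2)\otvn N$.
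\end{prop}

\begin{proof}
Matrix algebras over $N$, as well as $\tilde N=\mathrm B(\ell^2)\otvn N$, carry the unnormalized trace $\tilde\psi=\mathrm{Tr}\ot\psi$. Since $\M_n$ is finite-dimensional, it suffices to prove estimates on matrix units.

\emph{Step 1: separating two increments.} Let $0<h\leq1$ and $\epsi=h^{c/2}$. Put
\[
b=\sum_{a,x}\pi_0(a)^*d_h^-(x)^*d_h^-(x)\pi_0(a),
\]
where $a$ and $x$ run over all matrix units. Then $b$ commutes with $\pi_0(\M_n)$. Let $e=1_{(\epsi,\infty)}(b)$ and $f=1-e$. For a matrix unit $x$ we have $\norm{d_h^-(x)f}\leq\sum_i\norm{d_h^-(x)\pi_0(e_{ii})f}\leq n\sqrt\epsi$. Also $e\leq b/\epsi$. Therefore
\[
\norm{d_h^-(x)f}_4^4\leq n^2\epsi\norm{d_h^-(x)}_2^2,\qquad
\norm{e\,d_h^+(x)}_4^4\leq4\epsi^{-1}\psi\big(d_h^+(x)^*\,b\,d_h^+(x)\big).
\]
By \eqref{orth}, both are $O(h^{1+c/2})$. Taking adjoints gives the same bound for $fd_h^-(x)$ and $d_h^+(x)e$.

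The unitary $W=\left(\begin{smallmatrix}e&f\\f&e\end{smallmatrix}\right)$ commutes with $\pi_0\oplus\pi_0$, and $W(y\oplus0)W=\left(\begin{smallmatrix}eye&eyf\\fye&fyf\end{smallmatrix}\right)$. It follows that
\begin{equation}\label{swap}
W(\pi_{-h}\oplus\pi_0)W\approx\pi_{-h}\oplus\pi_0,\qquad W(\pi_h\oplus\pi_0)W\approx\pi_0\oplus\pi_h,
\end{equation}
with errors whose $\L^4$-norms have fourth power $O(h^{1+c/2})$.

\emph{Step 2: passing to the limit.} For $k\geq0$ and $h=2^{-k}$, define representations of $\M_n$ in $\M_{2^k}(N)$ by
\[
\alpha_k^0=\bigoplus_{j=0}^{2^k-1}\pi_{jh},\qquad\alpha_k^1=\bigoplus_{j=0}^{2^k-1}\pi_{(j+1)h},\qquad\gamma_k=\bigoplus_{j=0}^{2^k-1}\pi_{(j+1/2)h}.
\]
Apply \eqref{swap} with $h/2$, translate it to each of the $2^k$ midpoints, and permute the coordinates. We obtain one unitary $W_k\in\M_{2^{k+1}}(N)$ such that, for both $i=0$ and $i=1$,
\[
\norm{W_k(\alpha_k^i\oplus\gamma_k)(x)W_k^*-\alpha_{k+1}^i(x)}_4^4=O(2^{-kc/2}).
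\]
Define $\Omega_0=1$ and $\Omega_{k+1}=W_k(\Omega_k\oplus1)$. Consider the unital representations
\[
\rho_i^k=\Omega_k^*\alpha_k^i\Omega_k\oplus\gamma_k\oplus\gamma_{k+1}\oplus\cdots\colon\M_n\to\tilde N.
\]
The norms $\norm{\rho_i^{k+1}(x)-\rho_i^k(x)}_4$ are summable. Bounded sequences which converge in $\L^4$ converge strongly. Hence there are unital representations $\rho_i$ with $\norm{\rho_i^k(x)-\rho_i(x)}_4\to0$.

Put $\delta^k=\rho_1^k-\rho_0^k$ and $\delta=\rho_1-\rho_0$. Then $\delta^k(x)\to\delta(x)$ in $\L^4$, and $\norm{\delta^k(x)}_2^2=2^k\norm{d_{2^{-k}}^+(x)}_2^2$ is bounded. So $\delta(x)\in\L^2$, and $\eta^k(x)=\delta^k(x)-\delta(x)$ tends to $0$ weakly in $\L^2$.

Use $\rho_0$ to write $(\tilde N,\tilde\psi)=(\M_n\ot Q,\tr\ot\tau)$, where $Q\simeq\rho_0(e_{11})\tilde N\rho_0(e_{11})$. From now on we write $x$ for $\rho_0(x)$. By \eqref{small} and stationarity, $\tr(a\Gamma(x,y))=\lim_k\tilde\psi(\rho_0^k(a)\delta^k(x)\delta^k(y))$. H\"older's inequality with exponents $4,4,2$ allows us to replace $\rho_0^k(a)$ by $a$. The weak convergence of $\eta^k$ then gives
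\begin{equation}\label{split}
\tr\big(a\Gamma(x,y)\big)=\tilde\psi\big(a\delta(x)\delta(y)\big)+\lim_k\tilde\psi\big(a\eta^k(x)\eta^k(y)\big).
\end{equation}

\emph{Step 3: the Gaussian part.} We have $\delta^k(xy)=\delta^k(x)\rho_0^k(y)+\rho_0^k(x)\delta^k(y)+\delta^k(x)\delta^k(y)$, and similarly for $\delta$. Subtracting these identities and using $\L^4\cdot\L^4\subset\L^2$, we get
\[
\norm{\eta^k(xy)-\eta^k(x)y-x\eta^k(y)}_2\to0.
\]
Let $Y_k=\int\eta^k(v)v^*\,dv$, with Haar measure on the unitary group of $\M_n$. The sequence $(Y_k)$ is bounded in $\L^2$, and invariance of Haar measure gives $\norm{\eta^k(x)-[Y_k,x]}_2\to0$. Since $\eta^k$ preserves adjoints, we may replace $Y_k$ by $\i X_k$, where $X_k=\Im Y_k$.

Write $X_k=\sum_rb_r\ot X_{k,r}$ in a selfadjoint basis $(b_r)$ of $\M_n$. The matrices $(\tau(X_{k,r}X_{k,s}))_{r,s}$ are real, positive and bounded. A subsequence converges to a matrix $\sum_jv_jv_j^{\mathsf T}$ with real vectors $v_j$. Put $a_j=\sum_rv_{j,r}b_r$. The limit in \eqref{split} equals $-\sum_j\tr(a[a_j,x][a_j,y])$.

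\emph{Step 4: the unitary.} To obtain \eqref{Gamma}, it remains to find a unitary $u\in1+\L^2$ with $\rho_1(x)=u^*xu$. The element $y=\sum_i\rho_0(e_{i1})\rho_1(e_{1i})$ lies in $1+\L^2$ and satisfies $\rho_0(x)y=y\rho_1(x)$. The partial isometry $w$ in its polar decomposition has the same two properties. The projections $f_0=1-ww^*$ and $f_1=1-w^*w$ thus have finite trace, and $f_i$ commutes with $\rho_i(\M_n)$.

These projections are equivalent. Indeed, spectral truncation of $y-1$ gives $y=(1+y_1)(1+y_2)$, where $\norm{y_1}<1$ and $y_2$ lies in a finite corner of $\tilde N$. The kernel and cokernel of $1+y_2$ are equivalent, and an invertible factor does not change their classes.

Consequently there is a partial isometry $v$ with $v^*v=f_1\rho_1(e_{11})$ and $vv^*=f_0\rho_0(e_{11})$. The unitary $u=w+\sum_i\rho_0(e_{i1})v\rho_1(e_{1i})$ has the required properties.
\end{proof}

\paragraph{A concrete dilation} For the converse we combine the Brownian and Poisson noises of \cite{KuM} with the Poisson algebra of a noncommutative measure space, for which see \cite{ChJ}.

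\begin{prop}\label{construct}
If $L$ has the form \eqref{eq-LK}, then $(\e^{tL})$ has a Markov dilation on $\M_n\ot P$, where $P$ is a finite von Neumann algebra which is hyperfinite if $Q$ is.
\end{prop}

\begin{proof}
Write $u=\e^{\i X}$ with $X=X^*$ and $\norm X\leq\pi$. Then $X\in\L^2$. Choose increasing projections $e_k\in Q$ of finite trace such that $e_kXe_k\to X$ in $\L^2$. Put $Q_k=e_kQe_k$ and $z_k=\exp(\i e_kXe_k)-1\in\M_n\ot Q_k$. Then $z_k\to z$ in $\L^2$, and $e_k+z_k$ is a unitary of $\M_n\ot Q_k$.

\emph{The noise.} For a von Neumann algebra $B$ with a finite normal faithful trace $\tau$, let $\Pi(B)$ be the direct sum over $m\geq0$ of the symmetric parts of $B^{\otvn m}$. It carries the tracial state $\e^{-\tau(1)}\sum_m\tau^{\ot m}/m!$, and it is hyperfinite if $B$ is. For a projection $e\in B$, the formula
\begin{equation}\label{thin}
(x_m)_m\longmapsto\Big(\sum_{S\subset\{1,\dots,m\}}x_{|S|}^{(S)}\ot(1-e)^{\ot S^c}\Big)_m
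\end{equation}
defines a trace preserving embedding $\Pi(eBe)\to\Pi(B)$. Here $x^{(S)}$ means that $x$ is placed in the tensor factors indexed by $S$. These embeddings are transitive. For orthogonal projections, their images commute and are independent.

Let $P_0$ be the tracial inductive limit of the algebras $\Pi(Q_k\otvn\L^\infty(I))$, over all $k$ and all bounded intervals $I$. Let $\beta_1,\dots,\beta_d$ be independent two-sided Brownian motions on a probability space $\Omega$. Put $P=\L^\infty(\Omega)\otvn P_0$. It is hyperfinite if $Q$ is, and time translation gives a continuous trace preserving group $(\theta_t)$ on it. For an interval $I$, let $P_I$ be generated by the Brownian increments and the Poisson algebras over $I$. Intervals with disjoint interiors give commuting independent subalgebras. Let $\E$ be the trace preserving expectation of $\M_n\ot P$ onto $\M_n$.

\emph{The cocycle.} Put $K_k=a_0+(\Id\ot\tau)(\Im z_k)$. Let $Y_{s,t}$, for $t\geq s$, be the unitary solution of the Stratonovich equation
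\[
dY=-\i\Big(K_k\,dt+\sum_ja_j\circ d\beta_j\Big)Y,\qquad Y_{s,s}=1.
\]
The $m$-th summand of $\Pi(Q_k\otvn\L^\infty[s,t])$ consists of the bounded $Q_k^{\otvn m}$-valued functions of $s<t_1<\dots<t_m<t$. Define a unitary $V_{s,t}^k\in\M_n\ot P_{[s,t]}$ on this summand by
\[
Y_{t_m,t}\,(e_k+z_k)^{(m)}\,Y_{t_{m-1},t_m}\cdots(e_k+z_k)^{(1)}\,Y_{s,t_1}.
\]
By \eqref{thin}, for $l\geq k$ the same element is obtained by using $Q_l$ and the unitary $e_l+z_k$. We have $V_{r,t}^k=V_{s,t}^kV_{r,s}^k$ and $(\Id\ot\theta_r)V_{s,t}^k=V_{s+r,t+r}^k$.

By independence, the maps $x\mapsto\E((V_{0,t}^k)^*xV_{0,t}^l)$ form a semigroup. Only the summands $m=0$ and $m=1$ contribute to its generator $L_{k,l}$. It\^o's formula gives
\[
L_{k,l}(x)=\i K_kx-\i xK_l+\sum_j\Big(a_jxa_j-\frac12\{a_j^2,x\}\Big)+(\Id\ot\tau)(z_k^*x+xz_l+z_k^*xz_l).
\]
Since $\Re z_k=-\frac12z_k^*z_k$, this equals
\[
\i[a_0,x]+\sum_j\Big(a_jxa_j-\frac12\{a_j^2,x\}\Big)+(\Id\ot\tau)\Big(z_k^*xz_l-\frac12z_k^*z_kx-\frac12xz_l^*z_l\Big).
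\]
Thus $L_{k,l}\to L$ as $k,l\to\infty$. As $L(1)=0$, we get
\[
\norm{V_{0,t}^k-V_{0,t}^l}_2^2=2-2\Re\tr\big(\e^{tL_{k,l}}(1)\big)\to0,
\]
locally uniformly in $t$. The limits $V_{s,t}\in\M_n\ot P_{[s,t]}$ are unitaries, depend continuously on $(s,t)$ in $\L^2$, and satisfy the same two identities. Moreover $\E(V_{0,t}^*xV_{0,t})=\e^{tL}(x)$.

\emph{The dilation.} The automorphisms $U_t=\Ad(V_{0,t}^*)\circ(\Id\ot\theta_t)$, $t\geq0$, form a continuous trace preserving semigroup. With their inverses they give a dilation. For $t\geq0$ we have $\pi_t(x)=V_{0,t}^*xV_{0,t}$ and $\pi_{-t}(x)=V_{-t,0}xV_{-t,0}^*$. So $N_+\subset\M_n\ot P_{[0,\infty)}$ and $N_-\subset\M_n\ot P_{(-\infty,0]}$. The Markov property follows from independence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LK}]
If the semigroup has a dilation, it has a Markov dilation by Theorem \ref{main}. A Markov dilation on $N$ has almost orthogonal increments. Proposition \ref{extract} then gives \eqref{eq-LK}, with $Q$ hyperfinite if $N$ is. Both converses are Proposition \ref{construct}.
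\end{proof}

\section{A semigroup of Schur multipliers without hyperfinite dilation}\label{sec-counter}

We construct a semigroup whose L\'evy measure cannot be hyperfinite, and for which \emph{every} dilation has almost orthogonal increments. A \emph{matrix ultraproduct} means a tracial ultraproduct of matrix algebras.

\paragraph{Relations with no hyperfinite solution} Fix $\zeta\in\C$ of modulus one which is not a root of unity. Consider the following relations between four unitaries:
\begin{equation}\label{relations}
\begin{gathered}
g_1g_2=\zeta g_2g_1,\qquad h_1g_1=g_1h_1,\qquad h_2g_2=g_2h_2,\\
h_1g_2=g_1^2g_2h_1,\qquad h_2g_1=g_2^2g_1h_2.
\end{gathered}
\end{equation}
The obstruction below is a relative version of an argument of Kirchberg \cite{Kir}.

\begin{lemma}\label{rigid}
The relations \eqref{relations} have a solution in a matrix ultraproduct. They have none in a nonzero hyperfinite algebra with a tracial state.
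\end{lemma}

\begin{proof}
For primes $q$, choose primitive $q$-th roots of unity $\zeta_q\to\zeta$. The algebra $\M_q$ is universal for two unitaries with $g_1g_2=\zeta_qg_2g_1$ and $g_1^q=g_2^q=1$. The pairs $(g_1,g_1^2g_2)$ and $(g_2^2g_1,g_2)$ satisfy the same relations. They therefore define automorphisms of $\M_q$, implemented by unitaries $h_1$ and $h_2$. Now take an ultraproduct.

Suppose that there is a solution in an injective algebra $B\subset\mathrm B(K)$ with a tracial state. Then $B$ has a hypertrace. Hence there are unit Hilbert--Schmidt operators on $K$ which are almost invariant under conjugation by the four unitaries \cite[Section 6.2]{BrO}. Let $G_0\subset\mathrm{SL}_2(\Z)$ be generated by $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. It is free on these generators and has finite index. By \eqref{relations}, the four conjugations define a unitary representation of $\Z^2\rtimes G_0$.

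The pair $(\Z^2\rtimes\mathrm{SL}_2(\Z),\Z^2)$ has relative property (T) \cite[Section 4.2]{BHV}, and so does $(\Z^2\rtimes G_0,\Z^2)$. Thus a nonzero Hilbert--Schmidt operator $\xi$ commutes with $g_1$ and $g_2$. An eigenspace of $\xi^*\xi$ has finite dimension $r\geq1$ and reduces $g_1$ and $g_2$. Taking determinants on it gives $\zeta^r=1$, a contradiction.
\end{proof}

Next we turn these relations into linear relations between projections, by a familiar $3\times3$ matrix device.

\begin{lemma}\label{linear}
There is a finite set $\mathcal P$ of projections in a matrix ultraproduct $\mathcal A$ with the following property. No unital linear map from $\operatorname{span}(\mathcal P\cup\{1\})$ into a nonzero hyperfinite algebra with a tracial state sends all elements of $\mathcal P$ to projections.
\end{lemma}

\begin{proof}
Take a solution of \eqref{relations} in a matrix ultraproduct $\mathcal R$, and put $\mathcal A=\M_3(\mathcal R)$. Let $G$ be the set of products of at most four of the elements $g_1,g_2,h_1,h_2,\zeta,\bar\zeta$. For $g\in G$ and $i<j$, put $s_{ij}(g)=e_{ij}\ot g+e_{ji}\ot g^*$. Let $\mathcal P$ consist of the projections
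\[
e_{ii},\qquad\tfrac12\big(e_{ii}+e_{jj}\pm s_{ij}(g)\big),\qquad\tfrac15\big(e_{ii}+4e_{jj}+2s_{ij}(g)\big),\qquad\tfrac13\big(1+s_{12}(g)+s_{23}(g')+s_{13}(gg')\big),
\]
where in the last family $g,g',gg'\in G$.

Suppose that $\Theta$ is such a map, with values in $B$. The projections $E_i=\Theta(e_{ii})$ sum to $1$, so they are orthogonal. By the second family, $S=\Theta(s_{ij}(g))$ is a selfadjoint unitary of the corner of $E_i+E_j$. By the third, so is $(3(E_j-E_i)+4S)/5$. Hence $S$ anticommutes with $E_j-E_i$. This means that $S=X_{ij}(g)+X_{ij}(g)^*$, where $X_{ij}(g)$ is a partial isometry from $E_j$ onto $E_i$. In particular $E_1\neq0$.

For the last family, the $(1,3)$ entry of the idempotence relation reads $X_{12}(g)X_{23}(g')=X_{13}(gg')$. Define unitaries of $E_1BE_1$ by $\kappa(g)=X_{12}(g)X_{12}(1)^*$. Taking $g=1$ or $g'=1$, we find $X_{12}(1)X_{23}(g)=X_{13}(g)=\kappa(g)X_{13}(1)$. Therefore $\kappa(gg')=\kappa(g)\kappa(g')$ whenever $g,g',gg'\in G$.

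The images of $g_1,g_2,h_1,h_2$ thus commute with $\kappa(\zeta)$ and satisfy \eqref{relations} with $\kappa(\zeta)$ in place of $\zeta$. Also $\kappa(\bar\zeta)=\kappa(\zeta)^*$, and linearity gives $\kappa(\zeta)+\kappa(\bar\zeta)=(\zeta+\bar\zeta)E_1$. So the spectrum of $\kappa(\zeta)$ lies in $\{\zeta,\bar\zeta\}$. Cutting by a nonzero spectral projection contradicts Lemma \ref{rigid}, for $\zeta$ or for $\bar\zeta$.
\end{proof}

\paragraph{The semigroup} We encode projections by unitaries in the manner of Musat and R\o rdam \cite{MuR}. For any unitary $s$,
\begin{equation}\label{symmetry}
\Big|\frac{(1+\i)+(1-\i)s}2\Big|^2=1+\Im s.
\end{equation}
In particular, an operator $q$ is a projection if and only if $1-2q$ and $1+(\i-1)q$ are both unitary. Let $\W\subset\mathcal A$ be the finite set of unitaries
\[
\W=\{\pm1,\pm\i\}\cup\big\{\pm(1-2q),\ \pm(1+(\i-1)q):q\in\mathcal P\big\}.
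\]
Put $n=|\W|$ and index the matrix units of $\M_n$ by $\W$. With $\tau_{\mathcal A}$ the tracial state of $\mathcal A$, define
\[
C(w,w')=\tau_{\mathcal A}(w^*w'),\qquad T_t(e_{w,w'})=\e^{t(C(w,w')-1)}e_{w,w'}.
\]
The family $x_w=w$ and the constant family $x_w=1$ both satisfy the linear relations
\begin{equation}\label{flags}
2x_{\i}=(1+\i)x_1+(1-\i)x_{-1},\qquad x_w+x_{-w}=x_1+x_{-1}\quad(w\in\W).
\end{equation}

\begin{lemma}\label{finite}
Every $T_t$ is a Markov map which factorizes through a finite-dimensional algebra.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of matrices $(\chi(y_w^*y_{w'}))_{w,w'}$, where the $y_w$ are unitaries in a finite-dimensional algebra $B$ with a faithful tracial state $\chi$. The corresponding Schur multiplier factorizes through $\M_n\ot B$, by conjugation with $\operatorname{diag}(y_w)$. The set $\mathcal F$ is convex and stable under Schur products. Unitaries in a matrix ultraproduct lift to unitaries, so all Schur powers $C^{\circ k}$ lie in $\overline{\mathcal F}$.

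We work in the affine space of Hermitian matrices with unit diagonal. There the identity matrix $I$ is an interior point of $\mathcal F$, as in \cite{DyJ}. Indeed, let $w\neq w'$ and $|\alpha|=1$. Taking independent random signs for all indices except $w'$, and $y_{w'}=\alpha y_w$, shows that $I+\alpha e_{w,w'}+\bar\alpha e_{w',w}\in\mathcal F$.

For $w\neq w'$ we have $|C(w,w')|\leq1$ and $C(w,w')\neq1$. Hence the means $\frac1m\sum_{k<m}C^{\circ k}$ converge to $I$, and one of them, say $C'$, is an interior point of $\mathcal F$. For $t>0$, the symbol of $T_t$ is $\sum_k\e^{-t}\frac{t^k}{k!}C^{\circ k}$. It can be written as $\epsi C'+(1-\epsi)C''$ with $\epsi>0$ and $C''\in\overline{\mathcal F}$. By convexity it belongs to $\mathcal F$. The case $t=0$ is trivial.
\end{proof}

\begin{lemma}\label{automatic}
Every dilation of $(T_t)$ has almost orthogonal increments.
\end{lemma}

\begin{proof}
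Use $\pi_0$ to write $(N,\psi)=(\M_n\ot P,\tr\ot\chi)$. Since $T_t$ fixes $e_{w,w}$, we have $\norm{\pi_t(e_{w,w})-\pi_0(e_{w,w})}_2=0$ for all real $t$. For $h>0$ there are thus unitaries $u_w,v_w\in P$, with $u_1=v_1=1$, such that
\[
\pi_h(e_{w,w'})=e_{w,w'}\ot u_w^*u_{w'},\qquad\pi_{-h}(e_{w,w'})=e_{w,w'}\ot v_w^*v_{w'}.
\]
We have $\chi(u_w^*u_{w'})=\e^{h(C(w,w')-1)}$, and $\chi(v_w^*v_{w'})$ is its complex conjugate. Suppose that $\sum c_w=0$ and $\sum c_ww=0$. Expanding the exponential to first order, we see that $r=\sum c_wu_w$ satisfies
\begin{equation}\label{defect}
\norm r_2=O(h),\qquad\chi(r)=O(h^2).
\end{equation}

Put $s=u_{-1}$, so that $\chi(s)=\e^{-2h}$. By \eqref{defect} for the first relation of \eqref{flags}, and by \eqref{symmetry}, we have $\norm{\Im s}_2=O(h)$. Let $p=1_{[-1,0)}(\Re s)$. Functional calculus gives
\begin{equation}\label{jump}
\norm{1-s-2p}_2\leq\sqrt2\norm{\Im s}_2=O(h),\qquad\chi(p)\leq\chi(1-\Re s)=O(h),
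\end{equation}
as well as $(1-p)(1-\Re s)\leq(\Im s)^2$.

Now take $r=u_w+u_{-w}-1-s$. By \eqref{defect} and \eqref{jump}, $\chi((1-p)r)=\chi(r)-\chi(pr)=O(h^{3/2})$. Therefore
\begin{align*}
\norm{(u_w-1)(1-p)}_2^2=\norm{(1-p)(u_w-1)}_2^2&=2\Re\chi\big((1-p)(1-u_w)\big)\\
&\leq2\Re\chi\big((1-p)(2-u_w-u_{-w})\big)\\
&=2\Re\chi\big((1-p)(1-s-r)\big)=O(h^{3/2}).
\end{align*}
So each entry $y=u_w^*u_{w'}-1$ of $d_h^+$ satisfies $\norm{y-py}_2=O(h^{3/4})$.

The same argument applies to the $v_w$, with conjugated coefficients in \eqref{flags}. With $s'=v_{-1}$, it gives a projection $p'$ satisfying the analogue of \eqref{jump}, such that $\norm{y'-y'p'}_2=O(h^{3/4})$ for each entry $y'$ of $d_h^-$.

Since $\pi_{-h}^*\pi_h=T_{2h}$, we have $\chi(s'^*s)=\e^{-4h}$. Hence $\chi((1-s')^*(1-s))=(1-\e^{-2h})^2=O(h^2)$. Together with \eqref{jump}, this gives $\norm{p'p}_2^2=\chi(p'p)=O(h^{3/2})$. Thus $\norm{y'y}_2=O(h^{3/4})$ for all entries $y'$ and $y$. This is \eqref{orth} with $c=1/2$.
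\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
In view of Lemma \ref{finite}, it remains to exclude a hyperfinite dilation. Suppose that one exists. By Lemma \ref{automatic} and Proposition \ref{extract}, formula \eqref{Gamma} holds with $Q$ hyperfinite.

Since $\Gamma(e_{w,w},e_{w,w})=0$, and all terms of \eqref{Gamma} are positive for $x=y=y^*$, the $a_j$ with $j\geq1$ and $u$ are diagonal. Write $u=\operatorname{diag}(u_w)$ and $y_w=u_1^*u_w$. Evaluating \eqref{Gamma} at $(e_{w,1},e_{1,w'})$ gives
\begin{equation}\label{gram}
\tau_{\mathcal A}\big((w-1)^*(w'-1)\big)=g(w,w')+\tau\big((y_w-1)^*(y_{w'}-1)\big),
\end{equation}
where $g$ is a real positive semidefinite matrix. Consequently
\begin{equation}\label{transfer}
\sum c_w(w-1)=0\quad\Longrightarrow\quad\sum c_w(y_w-1)=0.
\end{equation}

In particular, the unitaries $y_w$ satisfy \eqref{flags}, and $y_1=1$. By \eqref{symmetry}, $y_{-1}=1-2p$ for a projection $p$, which has finite trace. We have $p\neq0$, because the left-hand side of \eqref{gram} is not real for $(w,w')=(-1,\i)$. The second relation of \eqref{flags} reads $y_w+y_{-w}=2(1-p)$. As $y_w$ and $y_{-w}$ are unitary, this forces $y_w(1-p)=1-p$. So $y_wp$ is a unitary of $pQp$.

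Suppose that $\sum c_ww=0$, and put $c=\sum c_w$. Then $\sum c_w(w-1)-\frac c2((-1)-1)=0$. By \eqref{transfer}, $\sum c_w(y_w-1)+cp=0$, whence $\sum c_wy_wp=0$. Therefore $\Theta(w)=y_wp$ defines a unital linear map $\operatorname{span}\W\to pQp$ which sends $\W$ to unitaries. By the observation after \eqref{symmetry}, it sends $\mathcal P$ to projections. Since $pQp$ is a nonzero hyperfinite algebra with a finite trace, this contradicts Lemma \ref{linear}.
\end{proof}

\begin{rk}
Two questions remain open here. The hyperfinite criterion of Theorem \ref{LK} is proved for Markov dilations, and more generally for dilations with almost orthogonal increments. We do not know whether an arbitrary hyperfinite dilation forces $Q$ to be hyperfinite for some choice of \eqref{eq-LK}. Also, our example is not selfadjoint, and by \cite{KuM} no example on $(\M_n,\tr)$ can be. We do not know whether there is a selfadjoint example on an infinite-dimensional hyperfinite algebra.
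\end{rk}

\section{Application to $\mathrm H^\infty$ functional calculus}\label{sec-calculus}

Arhancet \cite[Theorem 7.1]{Arh1} proved the following statement under the additional assumption that every $T_t$ is factorizable. For tracial states, this assumption is superfluous by \cite{JRS,Dab}. By Theorem \ref{main} it is superfluous for all states. We denote by $\Sigma_\theta$ the open sector of half-angle $\theta$ around the positive axis.

\begin{cor}
Let $\phi$ be a normal faithful state on $M$, and let $(T_t)_{t\geq0}$ be a weak* continuous semigroup of selfadjoint Markov maps on $(M,\phi)$. For $1<p<\infty$, let $-A_p$ generate the induced semigroup on $\L^p(M)$. Then $A_p$ has a completely bounded $\mathrm H^\infty(\Sigma_\theta)$ functional calculus for all $\pi|\frac1p-\frac12|<\theta<\pi$.
\end{cor}

\end{document}
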